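# Comparing list-color functions with chromatic polynomials: an Ohba-type theorem for all hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In [arXiv:2305.02497], Dong and Zhang asked whether the list-color function $P_l(\mathcal H,k)$ of a hypergraph $\mathcal H$ of order $n$ equals its chromatic polynomial $P(\mathcal H,k)$ whenever $k\ge n$. In this article, we prove that there are absolute constants $\eta>0$ and $k_0$ such that equality holds for every hypergraph, uniform or not, whenever $k\ge k_0$ and $n\le(1+\eta)k$. This answers their question up to finitely many cases. It also gives a counting analogue of Ohba's theorem, and proves the conjecture of Allred and Mudrock that the join of any graph with a large complete graph is enumeratively chromatic-choosable. Furthermore, for graphs of maximum degree $\Delta$, we replace the known sufficient condition $k\ge 23.41\Delta$ by $k\ge5\Delta$, and by the asymptotically optimal condition $k\ge(1+o(1))\Delta$ for dense graphs.

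## 1 Introduction

All hypergraphs in this article are finite, their edges have size at least two, and none of their edges contains another. Uniformity is not assumed. A vertex set is *independent* if it contains no edge. Two vertices are *adjacent* if they form an edge of size two, and a *clique* is a set of pairwise adjacent vertices. We write $[k]=\{1,\dots,k\}$ and $w_{(s)}=w(w-1)\cdots(w-s+1)$. Logarithms are natural.

### 1.1 Chromatic polynomials and list-color functions

A coloring of a hypergraph $\mathcal H=(V,E)$ is *proper* if its color classes are independent. The *chromatic polynomial* $P(\mathcal H,k)$ counts the proper colorings with colors in $[k]$. A *$k$-assignment* $L$ gives each vertex $v$ a list $L(v)$ of $k$ colors. An *$L$-coloring* is a proper coloring in which each vertex receives a color from its list, and $P(\mathcal H,L)$ is the number of $L$-colorings. The *list-color function* $P_l(\mathcal H,k)$ is the minimum of $P(\mathcal H,L)$ over all $k$-assignments $L$. Clearly $P_l(\mathcal H,k)\le P(\mathcal H,k)$. A graph is *enumeratively chromatic-choosable* if equality holds for every $k$.

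### 1.2 Results

Kostochka and Sidorenko [11] asked when the two functions agree. For a graph with $n$ vertices and $m$ edges, Donner [8] proved that they agree for large $k$. The sufficient conditions $k>n^{10}$, $k\ge1.1346(m-1)$ and $k\ge m-1$ were then obtained in [15], [16] and [5] respectively. The best known bound in terms of the maximum degree is due to Zhang and Dong.

**Theorem 1.1** ([18]). *If $G$ is a graph of maximum degree $\Delta\ge3$, then $P_l(G,k)=P(G,k)$ whenever $k\ge23.41\Delta$.*

The bounds in terms of $m$ were extended to uniform hypergraphs in [17] and [6]. Dong and Zhang conjectured in [7] that $k\ge cn$ suffices for uniform hypergraphs, where $c$ is a constant. They asked in [6] whether $k\ge n$ suffices for all hypergraphs.

The range $k<n$ is that of Ohba's problem. Ohba [14] proved that for every graph $G$ and all large $p$, the list chromatic number of the join $K_p\vee G$ equals its chromatic number. Noel, Reed and Wu [13] proved the same equality for all graphs with $n\le2\chi+1$. Allred and Mudrock proposed the following counting version.

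**Conjecture 1** ([1]). *For every graph $G$, there is a $p$ such that $K_p\vee G$ is enumeratively chromatic-choosable.*

Even its weaker form, which asks for equality only at the chromatic number, has been verified only for special graphs [2]. Our main result addresses all three problems.

**Theorem 1.2.** *There are absolute constants $\eta>0$ and $k_0$ such that $P_l(\mathcal H,k)=P(\mathcal H,k)$ for every $k\ge k_0$ and every hypergraph $\mathcal H$ with at most $(1+\eta)k$ vertices.*

Thus the conjecture in [7] holds, without uniformity. The question in [6] has a positive answer except possibly for the finitely many pairs $(\mathcal H,k)$ with $n\le k<k_0$, which we do not settle. As both functions vanish for $k<\chi$, we also obtain the following.

**Corollary 1.3.** *Every graph $G$ with $\chi(G)\ge k_0$ and $|V(G)|\le(1+\eta)\chi(G)$ is enumeratively chromatic-choosable. In particular, Conjecture 1 holds with any $p\ge\max\{k_0,|V(G)|/\eta\}$.*

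The same methods give two improvements of Theorem 1.1.

**Theorem 1.4.** *For every $\varepsilon>0$ there is a $k_1$ such that, for every graph $G$ of order $n$ and maximum degree $\Delta$, $P_l(G,k)=P(G,k)$ whenever $k\ge\max\{(1+\varepsilon)\Delta,\varepsilon n,k_1\}$.*

**Theorem 1.5.** *For every graph $G$ of maximum degree $\Delta$, $P_l(G,k)=P(G,k)$ whenever $k\ge5\Delta$.*

The factor $1+\varepsilon$ in Theorem 1.4 cannot be replaced by a constant less than $1$ (see Section 7).

In Section 2 we introduce a compression of lists and prove Theorem 1.5. A single compression may increase the number of colorings. However, when vertices typically have many available colors, the total effect of a sequence of compressions can be estimated and shown to be a decrease. This is done in Sections 3 and 4, and gives Theorem 1.4. Theorem 1.2 follows from Propositions 5.1 and 6.2, the second of which treats hypergraphs close to a complete graph.

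## 2 Compressing two colors

Let $L$ be a $k$-assignment. For a non-empty vertex set $W$, put $\alpha(W,L)=k-|\bigcap_{v\in W}L(v)|$. As in [16, 17], we use the fact that
$$\alpha(W\cup W',L)\le\alpha(W,L)+\alpha(W',L)\quad\text{if }W\cap W'\ne\emptyset.\tag{2.1}$$

For distinct colors $a,b$, let $A$, $B$ and $C$ be the sets of vertices whose lists meet $\{a,b\}$ in $\{a\}$, $\{b\}$ and $\{a,b\}$ respectively. The *compression* $L^{ab}$ replaces $b$ by $a$ in the lists on $B$; this is the usual shifting of set systems. Call $W$ *mixed* if $W\subseteq A\cup B\cup C$ and $W$ meets both $A$ and $B$. Then
$$\alpha(W,L^{ab})=\begin{cases}\alpha(W,L)-1&\text{if $W$ is mixed},\\ \alpha(W,L)&\text{otherwise}.\end{cases}\tag{2.2}$$

*Proof of Theorem 1.5.* Let $L$ minimize $P(G,L)$, and put $\Theta=2\sum_{e\in E(G)}\alpha(e,L)^2$. If $\Theta=0$, then $L$ is constant on components and we are done. Suppose that $\Theta>0$, and put $q=k-\Delta-2$.

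Fix $a\ne b$. Call a coloring from the lists $L^{ab}$ *relaxed* if it is proper except that edges between $A$ and $B$ may have both ends colored $a$. Let $N$ be the number of relaxed colorings. Forbid the $e(A,B)$ exceptions one at a time. At each stage, a given vertex has color $a$ with probability at most $1/(k-\Delta)$ in a uniformly random coloring. Hence, with probability at least $1/2$, no other neighbor of the ends of the next edge has color $a$. Given this, both ends have color $a$ with probability at least $k^{-2}$. Thus
$$P(G,L^{ab})\le N\exp\big(-e(A,B)/(2k^2)\big).$$

Next, list the paths $F$ of even length from $A$ to $B$ with interior in $C$. Forbid, one path at a time, that $F$ uses only $a$ and $b$. In a coloring excluded at $F$, the colors on $F$ are determined. We can recolor $F$ without $a$ and $b$ in at least $q^{|V(F)|}$ ways, and each result survives this step. So the proportion which survives is at least $\exp(-q^{-|V(F)|})$.

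In a coloring which survives all steps, consider the subgraph colored $a$ and $b$, with the edges between $A$ and $B$ deleted. None of its components meets both $A$ and $B$. Interchanging $a$ and $b$ on the components meeting $B$ is therefore an injection into the $L$-colorings. Hence
$$\log\frac{P(G,L)}{P(G,L^{ab})}\ge\frac{e(A,B)}{2k^2}-\sum_Fq^{-|V(F)|}.$$

Sum over ordered pairs $(a,b)$ of colors appearing in the lists. The numbers $e(A,B)$ sum to $\Theta$. A directed path with end edges $e,e'$ occurs at most $\alpha(e,L)\alpha(e',L)\le(\alpha(e,L)^2+\alpha(e',L)^2)/2$ times. So paths of length $j$ occur at most $(\Delta-1)^{j-1}\Theta$ times in total. Since $k\le5(q+2)/4$ and $\Delta-1\le(q-2)/4$,
$$k^2\sum_{j=2,4,\dots}\frac{(\Delta-1)^{j-1}}{q^{j+1}}\le\frac{16}{15}\cdot\frac{25}{64}\Big(1+\frac2q\Big)^2\Big(1-\frac2q\Big)\le\frac{40}{81}<\frac12.$$
Thus $P(G,L^{ab})<P(G,L)$ for some $a,b$, a contradiction. $\square$

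## 3 Two estimates for down-closed families

In Sections 3 and 4, $\delta\in(0,1/2)$ is fixed, $k$ is large in terms of $\delta$, and the constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $\delta$. Let $Y$ be a set with $|Y|\le k/\delta$, and let $\mathcal B=[1/k,1/(\delta k)]^Y$. For $x\in\mathcal B$ and $W\subseteq Y$, write $x^W=\prod_{v\in W}x_v$. Then
$$\sum_{|W|=m}x^W\le\delta^{-2m}/m!.\tag{3.1}$$

For a non-empty down-closed family $\mathcal D\subseteq2^Y$, put $I(\mathcal D,x)=\sum_{J\in\mathcal D}x^J$, so that $1\le I(\mathcal D,x)=O(1)$. Let $\nu_{\mathcal D,x}$ be the distribution which gives $J\in\mathcal D$ probability $x^J/I(\mathcal D,x)$. Under this distribution, $\Pr(W\subseteq J)\le x^W$.

### 3.1 The effect of deleting a few vertices

A *system* $\mathcal S$ consists of non-empty down-closed families $\mathcal S_c\subseteq2^Y$, indexed by finitely many colors $c$, such that each singleton lies in at most $k$ of them. A *coloring* of $U\subseteq Y$ is a map $\sigma$ on $U$ with $\sigma^{-1}(c)\in\mathcal S_c$ for all $c$. Let $Z(\mathcal S,U)$ be the number of colorings of $U$, and let $\ell_v(\sigma)$ be the number of colors $c$ with $\sigma^{-1}(c)\cup\{v\}\in\mathcal S_c$.

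We call $\mathcal S$ *flexible* if every $U\subseteq Y$ has a coloring and, with probability at least $1-1/k$, a uniformly random coloring of $U$ has $\ell_v\ge2\delta k$ for all $v\in Y$. In that case, adding one vertex at a time gives
$$Z(\mathcal S,U\setminus W)\le(\delta k)^{-|W|}Z(\mathcal S,U)\quad\text{for }W\subseteq U\subseteq Y.\tag{3.2}$$

Define
$$\Phi_{\mathcal S}(x)=\sum_c\log I(\mathcal S_c,x)-\sum_{v\in Y}\log x_v.$$
Writing $\partial_v=x_v\,\partial/\partial x_v$, we have $\partial_v\Phi_{\mathcal S}(x)=\sum_c\nu_{\mathcal S_c,x}(v\in J)-1$. A point $x\in\mathcal B$ is *$\xi$-stationary* for a function $\Phi$ if $h\,\partial_v\Phi(x)\ge-\xi|h|$ whenever $v\in Y$ and $x_ve^h\in[1/k,1/(\delta k)]$. A minimizer of $\Phi$ on $\mathcal B$ is $0$-stationary.

The function $\Phi_{\mathcal S}$ is the one underlying Gurvits's capacity [10]. The first step of the next proof is in the spirit of Chatterjee's derivation of mean-field equations [3].

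**Proposition 3.1.** *Let $\mathcal S$ be flexible, and let $x$ be $\xi$-stationary for $\Phi_{\mathcal S}$, where $\xi=O(k^{-1/3})$. If $|W|\le k^{1/6}$, then*
$$Z(\mathcal S,Y\setminus W)/Z(\mathcal S,Y)=(1+O(k^{-1/6}))\,x^W.$$

*Proof.* For a coloring $\sigma$ of $Y$, define $\lambda(\sigma)\in\mathcal B$ by $\lambda_v=1/\max\{\ell_v(\sigma),\delta k\}$. Let $\sigma$ be uniformly random, and put $g_v=\partial_v\Phi_{\mathcal S}(\lambda(\sigma))$. We first show that
$$\mathbb E\,g_v^2=O(1/k).\tag{3.3}$$

Fix $v$. Let $\phi_c(J)$ be the indicator of $J\cup\{v\}\in\mathcal S_c$, let $m_c(\sigma)$ be its mean under $\nu_{\mathcal S_c,\lambda(\sigma)}$, and let
$$D(\sigma)=\sum_c\big(\phi_c(\sigma^{-1}(c))-m_c(\sigma)\big).$$
At most $k$ colors can contribute to this sum. Recoloring $j$ vertices changes each $\ell_u$ by at most $2j$, each $m_c$ by $O(j/k)$, and $D$ by $O(j)$.

Fix $c$ and let $J=\sigma^{-1}(c)$. Let $N(\sigma)$ be the number of colorings of $Y$ which avoid $c$ and agree with $\sigma$ outside $J$. If $N(\sigma)>0$, choose one of them, $\tau$, uniformly at random. Let $\mathcal G$ be the event that $|J|\le k^{1/4}$, that $\tau$ exists, and that $\ell_u(\tau)\ge\delta k$ for all $u$. By flexibility, (3.1) and (3.2), $\Pr(\mathcal G)=1-O(1/k)$.

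Given $\mathcal G$ and $\tau$, the set $J$ ranges over all members of $\mathcal S_c$ of size at most $k^{1/4}$, with probability proportional to $1/N(\sigma)$. Coloring $J$ greedily shows that $N(\sigma)=\prod_{u\in J}(\ell_u(\tau)+O(|J|))$. Hence this conditional probability is
$$\big(1+O((1+|J|^2)/k)\big)\,\nu_{\mathcal S_c,\lambda(\tau)}(J).$$
It follows that
$$(\phi_c(J)-m_c(\sigma))D(\sigma)=(\phi_c(J)-m_c(\tau))D(\tau)+O(|J|)$$
has conditional expectation $O(1)$. Outside $\mathcal G$ the left side is $O(k)$, so its unconditional expectation is also $O(1)$. Summing over $c$ gives $\mathbb E D^2=O(k)$.

Now $\nu_{\mathcal S_c,\lambda}(v\in J)=m_c\lambda_v/(1+\lambda_v)$. Therefore $g_v=-(D+1)/(\ell_v+1)$ when $\ell_v\ge\delta k$. Since always $g_v=O(1)$, (3.3) follows.

In the coordinates $\log x_v$, the Hessian of $\Phi_{\mathcal S}$ is the sum over $c$ of the covariance matrices of the indicator vector of $J$ under $\nu=\nu_{\mathcal S_c,x}$. On $\mathcal B$, its off-diagonal entries are $O(1/k)$. Its least eigenvalue is $\Omega(1)$, because
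$$\operatorname{Var}_\nu\Big(\sum_{u\in J}h_u\Big)\ge\sum_u\nu(\emptyset)\nu(\{u\})h_u^2$$
and each singleton lies in at least $2\delta k$ families.

Take $h_v=\log(\lambda_v/x_v)$, and let $M$ be the average of the Hessian along the segment from $\log x$ to $\log\lambda$. Then $(Mh)_v=g_v-\partial_v\Phi_{\mathcal S}(x)$, so
$$h_v(Mh)_v\le|h_v|(|g_v|+\xi).$$
Summing over $v$ gives $\|h\|_2=O(\|g\|_2+\xi\sqrt k)$. The inequality for a single $v$ gives $|h_v|=O(|g_v|+\xi+\|h\|_2/\sqrt k)$. Hence $\mathbb E|h_v|=O(k^{-1/3})$ by (3.3).

The number of colorings of $Y\setminus\{v\}$ with $\ell_v\ge2\delta k$ equals $Z(\mathcal S,Y)\,\mathbb E[\lambda_v\mathbf 1_{\ell_v\ge2\delta k}]$. By flexibility, it is also $(1-O(1/k))Z(\mathcal S,Y\setminus\{v\})$. Thus
$$Z(\mathcal S,Y\setminus\{v\})/Z(\mathcal S,Y)=(1+O(k^{-1/3}))x_v.$$
Deleting $j\le k^{1/6}$ vertices preserves flexibility and changes each remaining $\partial_v\Phi_{\mathcal S}(x)$ by $O(j/k)$. The result follows by deleting the vertices of $W$ in turn. $\square$

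### 3.2 An entropy inequality

Write $\mathcal D[S]=\mathcal D\cap2^S$. With right side $0$, the next lemma is a case of the inequalities of Shearer [4] and Finner [9]. We follow the standard chain-rule proof and keep track of its slack.

**Lemma 3.2.** *Let the sets $S_c\subseteq Y$ cover each vertex exactly $k$ times, and put $\alpha(e)=k-|\{c:e\subseteq S_c\}|$. For $x\in\mathcal B$ and non-empty down-closed $\mathcal D$,*
$$\sum_c\log I(\mathcal D[S_c],x)-k\log I(\mathcal D,x)\ge I(\mathcal D,x)^{-2}\sum_e\alpha(e)x^e,$$
*where $e$ ranges over the minimal subsets of $Y$ not in $\mathcal D$.*

*Proof.* Write $I=I(\mathcal D,x)$, let $J$ have distribution $\nu_{\mathcal D,x}$, and let $\operatorname{Ent}$ denote entropy. By Jensen's inequality,
$$\log I(\mathcal D[S],x)\ge\operatorname{Ent}(J\cap S)+\sum_{v\in S}\Pr(v\in J)\log x_v,$$
with equality for $S=Y$. So it suffices to bound $\sum_c\operatorname{Ent}(J\cap S_c)-k\operatorname{Ent}(J)$ from below. Order $Y$, and let $J_v$ be the part of $J$ before $v$. By the chain rule, this difference equals
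$$\sum_v\sum_{c:\,v\in S_c}\mathbb E\,\operatorname{KL}\big(\Pr(v\in J\mid J_v)\,\big\|\,\Pr(v\in J\mid J_v\cap S_c)\big),$$
where $\operatorname{KL}\ge0$ is the relative entropy of Bernoulli distributions.

Let $v$ be the last vertex of a minimal set $e\notin\mathcal D$. There are $\alpha(e)$ indices $c$ with $v\in S_c$ and $e\not\subseteq S_c$, and each has $e\cap S_c\in\mathcal D$. The event $J_v=e\setminus\{v\}$ has probability at least $x^{e\setminus\{v\}}/I$. On this event, the first conditional probability is $0$, and the second is at least
$$\frac{x^{e\cap S_c}/I}{x^{(e\setminus\{v\})\cap S_c}}=\frac{x_v}{I}.$$
Distinct sets $e$ with the same last vertex give disjoint events, and $\operatorname{KL}(0\|p)\ge p$. The result follows. $\square$

## 4 $P(\mathcal H,L)\ge P(\mathcal H,k)$ for flexible pairs

In this section, $\mathcal H$ has vertex set $X\cup Y$, where $X$ is a clique of order $k$ disjoint from $Y$. Lists $L$ on $Y$ and an injective coloring $\psi$ of $X$ define a system $\mathcal S(L,\psi)$. Its family $\mathcal S_c$ consists of the sets $J\subseteq Y$ such that $c$ is in every list on $J$ and $J\cup\psi^{-1}(c)$ is independent.

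Call the pair $(\mathcal H,X)$ *flexible* if this system is flexible for every $\psi$ and all lists of sizes between $k-2$ and $k$, and the same is true after deleting any set of edges that meet $Y$.

**Proposition 4.1.** *If $(\mathcal H,X)$ is flexible and $L$ is a $k$-assignment which gives all vertices of $X$ the same list $R$, then $P(\mathcal H,L)\ge P(\mathcal H,k)$.*

Write $\alpha(W)=\alpha(W,L)$ and $S_c=\{v:c\in L(v)\}$. For $i\in X$, let $E_i$ be the set of edges contained in $Y\cup\{i\}$. Distinct edges $f\in E_i$ have distinct traces $f\cap Y$. Let $E_i^*$ consist of those whose traces are minimal under inclusion.

For $f\in E_i$, fix $f^*\in E_i^*$ with $f^*\cap Y\subseteq f\cap Y$. Then $|f^*|\le|f|$, and either $f^*=f$ or $i\in f^*\setminus f$. Put $s=k^{1/8}$ and
$$\Gamma(x)=\frac1k\sum_{i\in X}\sum_{f\in E_i^*}\alpha(f)x^{f\cap Y}.$$
We prove Proposition 4.1 in two cases.

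### 4.1 Some $f\in\bigcup_iE_i^*$ has $|f|\le s$ and $\alpha(f)>0$

Repeatedly apply compressions with $a\in R$, $b\notin R$ and $B\ne\emptyset$. This gives assignments $L=L_0,L_1,\dots,L_T$, where $T\le k|Y|$ and all lists of $L_T$ equal $R$. At each step, $X\subseteq A$. Let $\psi:X\to R$ be a uniformly random bijection, and put
$$Z_t(\psi)=Z(\mathcal S(L_t,\psi),Y),\qquad\Phi_t=\mathbb E_\psi\,\Phi_{\mathcal S(L_t,\psi)}.$$

**Lemma 4.2.** *For $x\in\mathcal B$, we have $\Phi_0(x)-\Phi_T(x)\ge\Omega(\Gamma(x))$.*

*Proof.* Let $\mathcal D$ be the family of independent subsets of $Y$, and let $\mathcal D_i$ consist of those which remain independent when $i$ is added. The difference is the average over $i\in X$ of
$$\Big(\sum_c\log I(\mathcal D_i[S_c],x)-k\log I(\mathcal D_i,x)\Big)+\sum_{c\notin R}\log\frac{I(\mathcal D[S_c],x)}{I(\mathcal D_i[S_c],x)}.$$
By Lemma 3.2, each $f\in E_i^*$ contributes $\Omega(\alpha(f\cap Y)x^{f\cap Y})$ to the first term. If $i\in f$, then $f\cap Y\in\mathcal D\setminus\mathcal D_i$. So $f$ also contributes $\Omega(x^{f\cap Y})$ to the second term for each $c\notin R$ with $f\cap Y\subseteq S_c$. There are exactly $\alpha(f)-\alpha(f\cap Y)$ such colors. $\square$

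We next bound the total variation along the sequence. Fix $i\in X$ and a step $L_t=L_{t-1}^{ab}$. Order the edges by non-decreasing $\alpha$.

For $D\subseteq W\subseteq Y$, consider the pairs $(J,J')$ with $J\cup J'=W$ and $J\cap J'=D$ such that $a$ is in every list on $J$ and $b$ is in every list on $J'$. Such a pair *violates* an edge $f$ if $f\subseteq J\cup\{i\}$ or $f\subseteq J'$. Let $d_f(W,D)$ be the increase, during step $t$, in the number of pairs whose first violated edge is $f$. Clearly $|d_f(W,D)|\le2^{1+|W\setminus f|}$. Define
$$V_{t,i}(x)=\sum_Wx^W\sum_{f\in E_i}\max_D|d_f(W,D)|,\qquad V_t=\frac1k\sum_{i\in X}V_{t,i}.$$

**Lemma 4.3.** *For $x\in\mathcal B$, we have $\sum_tV_t(x)=O(\Gamma(x))$.*

*Proof.* Fix $i$, $W$ and an edge $f\subseteq W\cup\{i\}$. Call a step *active* if $d_f(W,D)\ne0$ for some $D$. We claim that at most $(2+|W\setminus f|)\alpha(f^*)$ steps are active.

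An active step has $W\subseteq A\cup B\cup C$. Consider the components of the hypergraph on $W\cup\{i\}$ formed by $f$ and the earlier edges inside this set. Suppose that none is mixed. Interchanging $J$ and $J'$ on the components meeting $B$ is then a bijection from the pairs before the step to the pairs after it. It preserves which of these edges are violated, so the step is not active.

By (2.2), the number of active steps is therefore at most the sum of $\alpha$ over the components. The components can be formed from $f$ and at most $1+|W\setminus f|$ earlier edges. By (2.1), the sum is at most $(2+|W\setminus f|)\alpha(f)$. This proves the claim if $\alpha(f)\le\alpha(f^*)$.

Otherwise, $f^*$ precedes $f$ and $i\in f^*$. Then $f$ can be the first violated edge only if $f\subseteq J'$, so all lists on $f$ contain $b$ before the step. For a fixed $y\in f^*\cap Y$, it follows that $b\in L(y)\setminus R$. This leaves at most $\alpha(f^*)$ choices of $b$. Each active step permanently removes $b$ from a list on $W$, so each $b$ occurs in at most $1+|W\setminus f|$ active steps. The claim follows.

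Summing over $W$ and using (3.1) gives $\sum_tV_{t,i}(x)=O(\sum_{f\in E_i}\alpha(f^*)x^{f\cap Y})$. By (3.1) again, the sum of $x^{f\cap Y}$ over all $f$ with a given $f^*$ is $O(x^{f^*\cap Y})$. $\square$

**Lemma 4.4.** *For $x\in\mathcal B$, we have $\partial_v(\Phi_{t-1}-\Phi_t)(x)=O(V_t(x))$. If $x$ is $O(1/k)$-stationary for $\Phi_t$, then*
$$\mathbb E_\psi\log\frac{Z_{t-1}(\psi)}{Z_t(\psi)}=\Phi_{t-1}(x)-\Phi_t(x)+O\big(k^{-1/6}V_t(x)+e^{-k^{1/6}}\big).$$

*Proof.* Let $i=\psi^{-1}(a)$. Let $F$ and $F'$ be the values of $I(\mathcal S_a,x)I(\mathcal S_b,x)$ before and after the step. They lie in $[1,O(1)]$, and $\Phi_{t-1}-\Phi_t=\mathbb E_\psi\log(F/F')$. The total number of pairs with given $W$ and $D$ is unchanged by the step, so
$$F-F'=\sum_{D\subseteq W}\sum_fd_f(W,D)\,x^Wx^D.$$
Thus $F-F'$ and $\partial_v(F-F')$ are $O(V_{t,i}(x))$, which proves the first assertion.

The random part of $\partial_v\Phi_{\mathcal S(L_t,\psi)}(x)$ has the form $\sum_{j\in X}w(j,\psi(j))$ with $0\le w\le1/(\delta k)$. By the bounded differences inequality for permutations [12], such a sum deviates from its mean by more than $u$ with probability at most $2\exp(-\Omega(ku^2))$.

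Let $\mathcal S^-$ be the flexible system obtained by deleting $a$ and $b$ from all lists on $Y$. This deletion changes each derivative by $O(1/k)$. Hence $x$ is $O(k^{-1/3})$-stationary for $\Phi_{\mathcal S^-}$, except with probability $\exp(-\Omega(k^{1/3}))$.

Let $G$ and $G'$ be $Z_{t-1}(\psi)$ and $Z_t(\psi)$ divided by $Z(\mathcal S^-,Y)$. They are obtained from the expansions of $F$ and $F'$ by discarding the terms with $D\ne\emptyset$ and replacing $x^W$ by $Z(\mathcal S^-,Y\setminus W)/Z(\mathcal S^-,Y)$. By (3.1) and (3.2), they always lie in $[1,O(1)]$, and the terms with $|W|>k^{1/6}$ contribute $O(e^{-k^{1/6}})$ to each of the four quantities. Also $\sum_{\emptyset\ne D\subseteq W}x^D=O(|W|/k)$.

For non-exceptional $\psi$, Proposition 3.1 now gives $G=F+O(k^{-1/6})$, $G'=F'+O(k^{-1/6})$ and
$$G-G'=F-F'+O\big(k^{-1/6}V_{t,i}(x)+e^{-k^{1/6}}\big).$$
Since $\log(G/G')=(G-G')\int_0^1(uG+(1-u)G')^{-1}du$, the same error bound holds for $\log(G/G')-\log(F/F')$. Averaging over $\psi$ completes the proof. $\square$

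*Proof of Proposition 4.1 in the first case.* Let $x^{(0)}$ minimize $\Phi_0$ on $\mathcal B$, and put $\Gamma_0=\Gamma(x^{(0)})$. By the assumption of this case, $\Gamma_0\ge k^{-s-1}$.

If $\Gamma_0\le1/k$, take $x^{(t)}=x^{(0)}$ for all $t$. By Lemmas 4.3 and 4.4, this point is $O(1/k)$-stationary for every $\Phi_t$, and $\sum_tV_t(x^{(t)})=O(\Gamma_0)$.

If $\Gamma_0>1/k$, let $x^{(t)}$ minimize $\Phi_t$ on $\mathcal B$. Let $\bar x$ have all coordinates $1/(\delta k)$, and put $r=3\log k/\log\log k$. By (3.1),
$$\Gamma(\bar x)\le\delta^{-r}\Gamma_0+k\sum_{m>r}\delta^{-2m}/m!\le k^{o(1)}\Gamma_0.$$
As $V_t(x^{(t)})\le V_t(\bar x)$, Lemma 4.3 gives $\sum_tV_t(x^{(t)})\le k^{o(1)}\Gamma_0$.

With either choice, $\Phi_{t-1}(x^{(t)})\ge\Phi_{t-1}(x^{(t-1)})$ and $\Phi_T(x^{(T)})\le\Phi_T(x^{(0)})$. Summing Lemma 4.4 at the points $x^{(t)}$ yields
$$\mathbb E_\psi\log\frac{Z_0(\psi)}{Z_T(\psi)}\ge\Phi_0(x^{(0)})-\Phi_T(x^{(0)})-o(\Gamma_0)-O(k^2e^{-k^{1/6}}).$$
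The right side is positive by Lemma 4.2. Finally, $P(\mathcal H,L)=k!\,\mathbb E Z_0(\psi)$, while $P(\mathcal H,k)=k!\,Z_T(\psi)$ for every $\psi$. Jensen's inequality gives the result. $\square$

### 4.2 Every $f\in\bigcup_iE_i^*$ with $\alpha(f)>0$ has $|f|>s$

*Proof of Proposition 4.1 in the second case.* Let $\mathcal H_0$ be the spanning subhypergraph formed by the edges with $\alpha=0$. The lists are constant on its components, so $P(\mathcal H_0,L)=P(\mathcal H_0,k)$.

Let $K$ be the class of a fixed color in a uniformly random proper $k$-coloring of $\mathcal H_0$, and let $\nu$ be its distribution. In a uniformly random $L$-coloring of $\mathcal H_0$, the class of $c$ is distributed as $K\cap S_c$. The set $K$ contains exactly one vertex $i\in X$. If it contains an edge $f$ of $\mathcal H$, then it contains $f^*$. In that case $\alpha(f)\ge1$, $\alpha(f^*)\ge1$ and $|f|\ge|f^*|>s$.

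Let $q$ be the probability that $K$ contains an edge of $\mathcal H$. Apply (3.1) and (3.2) with one color deleted. They show that, given $K$ and the coloring of $X$, another specified class has more than $s$ vertices with probability $o(k^{-2})$. By Bonferroni's inequality, the random $k$-coloring is improper for $\mathcal H$ with probability at least $kq-o(q)$.

Let $N(K)$ be the number of colors $c$ such that $K\cap S_c$ contains an edge. The random $L$-coloring is improper for $\mathcal H$ with probability at most $\mathbb EN(K)$. It remains to show that $\mathbb EN(K)\le kq-\Omega(q)$.

Assign each possible $K$ which contains an edge to a smallest subset $K_0$ containing $i$ and an edge. Then $K_0$ contains a unique edge $f$, $K_0=f\cup\{i\}$, and $K_0$ is assigned to itself. Moreover, $N(K_0)=k-\alpha(f)$. With $m=|K\setminus K_0|$, (3.2) gives $\nu(K)\le(\delta k)^{-m}\nu(K_0)$.

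By the choice of $K_0$, every edge in $K$ meets $f$ in at least $|f|-m-1$ vertices. Each list on $f$ has exactly $\alpha(f)$ colors which are not common to $f$. Hence, if $m+1\le s/2$,
$$N(K)\le k-\alpha(f)+\frac{|f|\alpha(f)}{|f|-m-1}\le k+\frac{2(m+1)\alpha(f)}s.$$
For larger $m$, use $N(K)=O(k^2)$. Summing over the sets $K$ assigned to $K_0$ and using (3.1), we obtain
$$\sum_K\nu(K)(N(K)-k)\le-\nu(K_0)/2,\qquad\sum_K\nu(K)=O(\nu(K_0)).$$
Summing over $K_0$ gives the required bound. $\square$

*Proof of Theorem 1.4.* Assume $\varepsilon<1$. Take $\delta=\varepsilon/5$ and $Y=V(G)$, and add a disjoint clique $X$ of order $k$ with constant lists. This multiplies both counts by $k!$. The pair is flexible, since always $\ell_v\ge k-2-\Delta\ge2\delta k$. Now apply Proposition 4.1. $\square$

## 5 $|Y|\ge\gamma k$

We now turn to Theorem 1.2. Let $c_0$ be the absolute constant of Lemma 6.1 below. Choose positive constants $\varepsilon,\beta,\gamma,\delta$ in this order, each sufficiently small in terms of $c_0$ and its predecessors. Put $\eta=\delta/2$, and let $k$ be sufficiently large.

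By adding isolated vertices, we may assume that $\mathcal H=(V,E)$ has order $n=\lfloor(1+\eta)k\rfloor$. From now on, $Y$ is the set of vertices with at least $\beta k$ non-neighbors.

**Proposition 5.1.** *If $|Y|\ge\gamma k$, then $P_l(\mathcal H,k)=P(\mathcal H,k)$.*

*Proof.* Add a disjoint clique of order $k$. By Proposition 4.1, with $V$ in the role of $Y$, it suffices to check flexibility. So delete any edges of $\mathcal H$, and take lists $L$ of sizes between $k-2$ and $k$. Fix $v\in V$ and a set $U\subseteq V$ which has a coloring. For a coloring $\sigma$ of $U$, put $F=|L(v)\setminus\sigma(U)|\le\ell_v(\sigma)$.

Suppose that $F\le3\delta k$. Let $Q$ be the set of vertices which form singleton classes with colors in $L(v)$. At least $k-2-3\delta k$ colors of $L(v)$ are used, so $|V\setminus Q|\le8\delta k$.

Each $w\in Q\cap Y$ has at least $(\beta-8\delta)k$ non-neighbors in $Q$, and none of these blocks a color at $w$. Hence at most $n-(\beta-8\delta)k$ colors are blocked at $w$. So $w$ can be recolored in at least $\beta k/2$ ways with a color outside $L(v)\setminus\sigma(U)$. Altogether, there are at least $\beta\gamma k^2/4$ moves which increase $F$ by one.

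A given coloring results from at most $n(3\delta k+1)\le7\delta k^2$ such moves. Thus, for a uniformly random coloring, $\Pr(F=j)\le\frac12\Pr(F=j+1)$ for all $j\le3\delta k$. It follows that $\Pr(F<2\delta k)\le2^{2-\delta k}$. A union bound over $v$ gives the probability required for flexibility. It also shows, by induction on $|U|$, that every $U$ has a coloring. $\square$

## 6 $|Y|<\gamma k$

In this section, the constants in $O(\cdot)$ are absolute. Most color classes will be singletons, so we first count injective colorings.

### 6.1 A lower bound for injective colorings

**Lemma 6.1.** *There is an absolute constant $c_0\in(0,1/5)$ such that the following holds for large $k$. Let $L$ be a $k$-assignment on a set $Q$, and let $U_0,U_1$ be disjoint sets of colors. Put $r=k-|U_0|$, $l_v=|L(v)\cap U_1|$ and $\Lambda=\frac1k\sum_{v\in Q}l_v$. Suppose that $0.9k\le|Q|\le r$, that $l_v\le k/100$ for all $v$, and that $\mu\ge0$ satisfies*
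$$\Lambda\le c_0\max\{1,\mu\},\qquad\sum_{v\in Q}|L(u)\setminus L(v)|\ge\mu k\quad\text{for all }u\in Q.$$
*Then at least $r_{(|Q|)}\exp(c_0\mu-\Lambda/c_0)$ injective $L$-colorings of $Q$ avoid $U_0\cup U_1$.*

*Proof.* By averaging, we can split $Q$ into sets $Q_1,Q_2$ of size at least $0.44k$ such that
$$\sum_{u\in Q_1,\,v\in Q_2}|L(u)\setminus L(v)|\ge\mu k^2/5.$$
Color $Q_1$ one vertex at a time, choosing uniformly among the permitted colors. The $j$th vertex $u$ has at least $r-j+1-l_u\ge0.4k$ choices. Thus each outcome has probability at most $e^{5\Lambda}/r_{(|Q_1|)}$.

Let $U$ consist of $U_0$ and the colors chosen. Put
$$T=\frac1k\sum_{v\in Q_2}|U\setminus L(v)|=\sum_{c\in U}w_c,\qquad w_c=\frac{|\{v\in Q_2:c\notin L(v)\}|}k\le1.$$
Let $p_c=|\{u\in Q_1:c\in L(u)\}|/k$. For distinct $c,c'\notin U_0\cup U_1$, we have $\Pr(c\in U)\ge1-e^{-p_c}\ge p_c/2$ and $\Pr(c,c'\in U)\le6.25\,p_cp_{c'}$. Consequently,
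$$\mathbb ET\ge\tfrac12(\mu/5-\Lambda),\qquad\mathbb ET^2\le\mathbb ET+25(\mathbb ET)^2.\tag{6.1}$$

Now color $Q_2$ in non-decreasing order of $d_v=|U\setminus L(v)|-l_v$. The $j$th vertex $v$ has at least $g_v+d_v$ choices, where $g_v=r-|Q_1|-j+1$. We claim that if $\Lambda<1/5$ or $T\ge11\Lambda$, then all these numbers are positive and
$$\prod_{v\in Q_2}(1+d_v/g_v)\ge\exp(T/2-16\Lambda).\tag{6.2}$$

Let $S=\frac1k\sum_v\max\{d_v,0\}\ge T-\Lambda$. The first $\lceil k/5\rceil$ vertices have $g_v\ge k/5$, so those among them with $d_v<0$ contribute a factor at least $e^{-10\Lambda}$. All later vertices have $d_v\ge-5\Lambda$.

If $\Lambda<1/5$, no later $d_v$ is negative. Since $d_v,g_v\le k$, the vertices with $d_v>0$ contribute at least $2^S$, and (6.2) follows.

Suppose instead that $\Lambda\ge1/5$ and $T\ge11\Lambda$. Let $h$ be the largest $g_v$ with $d_v>0$. At least $S$ vertices have $d_v>0$, so $h\ge S\ge10\Lambda$. By concavity, these vertices contribute at least $(1+k/h)^S$. The later vertices with $d_v<0$ have distinct values $g_v>h$, so they contribute at least
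$$\exp\Big(-10\Lambda\sum_{h<g\le k}1/g\Big)\ge(k/h)^{-10\Lambda}.$$
The whole product is at least $2^{S-10\Lambda}e^{-10\Lambda}$, which proves (6.2).

If $\Lambda<1/5$, then (6.1), (6.2) and Jensen's inequality give at least $r_{(|Q|)}\exp(\mu/20-22\Lambda)$ colorings. Otherwise $\mu\ge\Lambda/c_0\ge1/(5c_0)$, so $\mathbb ET\ge\mu/12\ge1$ for small $c_0$. By the Paley–Zygmund inequality, $T\ge\mu/24\ge11\Lambda$ with probability at least $1/104$. This gives at least $r_{(|Q|)}\exp(\mu/48-21\Lambda)/104$ colorings. Both bounds suffice when $c_0$ is small. $\square$

### 6.2 Making the lists outside $Y$ equal

**Proposition 6.2.** *If $|Y|<\gamma k$, then $P_l(\mathcal H,k)=P(\mathcal H,k)$.*

Let $L$ be a $k$-assignment, and put $X=V\setminus Y$. Choose a $k$-set $R$ of colors minimizing $\sum_{v\in X}\alpha_v$, where $\alpha_v=|L(v)\setminus R|$. Call the colors outside $R$ *foreign*. Let $L'$ equal $R$ on $X$ and agree with $L$ on $Y$. Proposition 6.2 follows from Lemmas 6.3 and 6.5 below.

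Let $y\in Y$, and color any set of other vertices, properly or not. A color completes a monochromatic edge at $y$ only if it appears on a neighbor of $y$ or on two non-neighbors. There are at most $n-\beta k/2$ such colors. Hence
$$\text{any list of size at least $k-2$ has at least $\beta k/3$ colors available at $y$.}\tag{6.3}$$

**Lemma 6.3.** $P(\mathcal H,L')\ge P(\mathcal H,k)$.

*Proof.* Fix a partition $\pi$ of $X$ into at most $k$ independent sets, and pad it with empty sets to obtain $\pi_1,\dots,\pi_k$. Form $\mathcal H_\pi$ from the edges inside $Y$ and a new clique $[k]$, by adding an edge $e\cup\{i\}$ whenever $e\subseteq Y$ is independent and is minimal such that $e\cup\pi_i$ is not independent.

For $J\subseteq Y$, the set $J\cup\{i\}$ is independent in $\mathcal H_\pi$ exactly when $J\cup\pi_i$ is independent in $\mathcal H$. Give the clique the list $R$. For any lists on $Y$, the colorings of $\mathcal H_\pi$ correspond $(k-|\pi|)!$-to-one to the colorings of $\mathcal H$ which color $X$ from $R$ with partition $\pi$.

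By minimality, each vertex $y\in e$ of a new edge $e\cup\{i\}$ lies in an edge of $\mathcal H$ inside $e\cup\pi_i$. So (6.3) shows that $(\mathcal H_\pi,[k])$ is flexible. Apply Proposition 4.1 and sum over $\pi$. $\square$

To compare $L$ with $L'$, we may assume that $P(\mathcal H,L')>0$. Let $\sigma$ be a uniformly random $L'$-coloring, and let $\pi$ be the partition of $X$ which it induces. Let $X_1$ be the union of the non-singleton blocks of $\pi$, and let $X_0=X\setminus X_1$. Put $\rho=3\gamma/\beta$.

**Lemma 6.4.**

1. *Given $\sigma|_X$, any $j$ specified colors all appear on $Y$ with probability at most $\rho^j$.*
2. *Given $\pi$, a vertex of $X$ has a specified color with probability at most $2/k$.*
3. *With probability $1-o(1/k)$, we have $|X_1|\le8\sqrt\beta\,k$.*

*Proof.* Part 1 follows from (6.3) and a union bound over $j$-tuples of vertices of $Y$.

By part 1, interchanging two colors on $X$ leaves valid a proportion at least $1-2\rho$ of the extensions to $Y$. This implies part 2.

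For part 3, let $m=|X|-|\pi|$, so that $m\le|X_1|\le2m$. At least $m-\eta k$ colors of $R$ are unused, and giving one of them to a vertex of $X_1$ decreases $m$ by one. A given coloring results from at most $n\beta k$ such moves, since the moved vertex previously shared its color with a non-neighbor. Thus $\Pr(m=j)\le\frac12\Pr(m=j-1)$ for $j\ge3\sqrt\beta\,k$, and part 3 follows. $\square$

**Lemma 6.5.** $P(\mathcal H,L)\ge P(\mathcal H,L')$.

*Proof.* Put $M=\frac1k\sum_{v\in X}\alpha_v$. We may assume that $L\ne L'$, so $M\ge1/k$. We consider only partitions $\pi$ with $|X_1|\le8\sqrt\beta\,k$. Write $M=M_0+M_1$, where $M_j=\frac1k\sum_{v\in X_j}\alpha_v$. Fix an ordering of $X$ by non-decreasing $\alpha_v$, and call the first vertex of each block of $\pi$ its *root*.

*Step 1: a random recoloring.* Let $Q\subseteq X_0$ be the set of vertices of $X$ which form singleton color classes of $\sigma$. Then $|X\setminus Q|\le9\sqrt\beta\,k$ and $|Q|\ge0.9k$. Put
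$$\kappa=\sigma|_{V\setminus Q},\qquad U_0=R\cap\sigma(V\setminus Q),\qquad r=k-|U_0|.$$
The map $\kappa$ determines $\pi$, and arises from exactly $r_{(|Q|)}$ colorings $\sigma$.

Let $D_1$ contain each non-root $v\in X_1$ independently with probability $\alpha_v/k$, and let
$$D=D_1\cup\{v\in X\setminus Q:\sigma(v)\notin L(v)\}.$$
Every $v\in D$ has $\alpha_v\ge1$. Consider two failure events:

- $\mathcal F_1$: some $v\in D$ is preceded by more than $\alpha_v/4$ vertices of $D$;
- $\mathcal F_2$: some $v\in D$ has more than $\alpha_v/4$ of its foreign colors in $\sigma(Y)$.

If neither occurs, give each $v\in D$ in turn a uniformly random foreign color $\theta(v)\in L(v)$ which is not in $\sigma(Y)$ and was not chosen earlier. There are at least $\alpha_v/2$ choices. If a failure occurs, let $\theta$ be empty.

Let $U_2$ contain each foreign color independently with probability $\varepsilon$, and put $U_1=U_2\cup\theta(D)\cup(\sigma(Y)\setminus R)$. Let $N$ be the number of injective $L$-colorings of $Q$ avoiding $U_0\cup U_1$. When neither failure occurs, each of them extends to an $L$-coloring $\varphi$ of $\mathcal H$, using $\theta$ on $D$ and $\kappa$ elsewhere.

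*Step 2: the multiplicity of each $L$-coloring.* Give each triple $(\kappa,D_1,\varphi)$ which can arise in this way the weight
$$(1-\varepsilon)^{|\{v\in Q:\varphi(v)\notin R\}|}\prod_{v\in D_1}\frac\varepsilon{2\beta k}\prod_{v\in D\setminus D_1}\frac\varepsilon{2\alpha_v}.\tag{6.4}$$
Label each $v\in X$ with $\varphi(v)\notin R$ as follows:

- if $v\in Q$, by a blank;
- if $v\in D_1$, by the root of its block, which is one of fewer than $\beta k$ non-neighbors;
- if $v\in D\setminus D_1$, by $\sigma(v)$, which is one of the $\alpha_v$ colors in $R\setminus L(v)$.

Since no root lies in $D_1$, these labels and $\varphi$ determine the original colors on $D$. Once those colors are restored, $Q$ is the set of vertices of $X$ in singleton classes. So the labels and $\varphi$ determine the triple. At each labeled vertex, the weights of the possible labels sum to at most $(1-\varepsilon)+\varepsilon/2+\varepsilon/2=1$. Hence the total weight of all triples is at most $P(\mathcal H,L)$.

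The first factor in (6.4) is the probability that $U_2$ avoids $\varphi(Q)$. Given $\kappa$, an outcome $(D_1,\theta)$ has probability at most $\prod_{v\in D_1}(\alpha_v/k)\prod_{v\in D}(2/\alpha_v)$. Therefore
$$\frac{P(\mathcal H,L)}{P(\mathcal H,L')}\ge\sum_\pi\Pr(\pi)\,\mathbb E\Big[\mathbf 1_{\overline{\mathcal F_1\cup\mathcal F_2}}\Big(\frac\varepsilon{4\beta}\Big)^{|D_1|}\Big(\frac\varepsilon4\Big)^{|D|}\frac N{r_{(|Q|)}}\,\Big|\,\pi\Big].\tag{6.5}$$
By Lemma 6.4(3) and $M\ge1/k$, it suffices to show that each conditional expectation is at least $1+c_0M/8$. From now on, we condition on $\pi$.

*Step 3: the probabilities of failure.* By Lemma 6.4, $\Pr(v\in D)$ is at most $3\alpha_v/k$ for $v\in X_1$ and at most $2\rho\alpha_v/k$ for $v\in X_0$. Thus
$$\mathbb E|D|\le3M_1+2\rho M_0,\qquad\mathbb E\sum_{v\in D}\frac1{\alpha_v}\le24\sqrt\beta+4\rho\le\frac\varepsilon4.\tag{6.6}$$
For any fixed vertex $u$, the event $\mathcal F_1$ implies that $\sum_{v\in D\setminus\{u\}}1/\alpha_v>1/4$. This sum is independent of the event $u\in D_1$. Markov's inequality gives
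$$\Pr(\mathcal F_1)\le\min\{\varepsilon,\mathbb E|D|\},\qquad\Pr(\mathcal F_1\mid u\in D_1)\le\varepsilon.\tag{6.7}$$

The event that $v\in D_1$ or $\sigma(v)\notin L(v)$ is determined by $D_1$ and $\sigma|_X$. So Lemma 6.4 also gives
$$\Pr(\mathcal F_2)\le\sum_{v\in X}\frac{3\alpha_v}k(2\rho^{1/4})^{\alpha_v}\le\varepsilon\min\{1,M\}.$$

By (6.6), each foreign color lies in $U_1$ with probability at most $\varepsilon+\varepsilon/2+\rho\le2\varepsilon$. Hence
$$\Lambda'=\frac1k\sum_{v\in X_0}|L(v)\cap U_1|+\frac1k\sum_{v\in X_0\setminus Q}\alpha_v$$
satisfies $\mathbb E\Lambda'\le3\varepsilon M_0$. Let $\mathcal F_3$ be the event that $\Lambda'>\frac14c_0\max\{1,M_0\}$, or that $|L(v)\cap U_1|>k/100$ for some $v$. The latter possibility has probability $o(1/k)$ by the Chernoff bound. Therefore
$$\Pr(\mathcal F_2\cup\mathcal F_3)=O(\varepsilon)\min\{1,M\}.\tag{6.8}$$

*Step 4: the gain.* Let $\mathcal G$ be the event that none of $\mathcal F_1,\mathcal F_2,\mathcal F_3$ occurs. For $u\in Q$, put $S=\sum_{v\in Q}\alpha_v$ and $S'=\sum_{v\in Q}|L(u)\setminus L(v)|$. The triangle inequality gives $|Q|\alpha_u\le S+S'$. Comparing the minimizer $R$ with $L(u)$, we obtain
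$$S\le S'+|X\setminus Q|\alpha_u\le S'+(S+S')/3,$$
so $S'\ge S/2$. On $\mathcal G$, Lemma 6.1 therefore applies with $\mu=S/(2k)\ge(M_0-\Lambda')/2$ and $\Lambda\le\Lambda'$.

By the choice of $\beta$, we have $\log(\varepsilon/(4\beta))\ge\varepsilon^{-1/4}$. So on $\mathcal G$, the random variable in (6.5) is at least $e^\Xi\ge1+\Xi$, where
$$\Xi=\varepsilon^{-1/4}|D_1|-|D|\log(4/\varepsilon)+c_0M_0/2-2\Lambda'/c_0.$$

The choice of roots gives $\mathbb E|D_1|\ge M_1/2$, and independence gives $\mathbb E|D_1|^2\le M+M^2$. By (6.7), (6.8) and the Cauchy–Schwarz inequality,
$$\mathbb E\big[|D_1|\mathbf 1_{\mathcal G}\big]\ge(1-\varepsilon)M_1/2-O(\sqrt\varepsilon)M.$$
Using (6.6)–(6.8), $\Pr(\mathcal G)\ge1/2$ and $\mathbb E\Lambda'\le3\varepsilon M_0$, we conclude that
$$\begin{aligned}\mathbb E[\mathbf 1_{\mathcal G}(1+\Xi)]&\ge1+\Big(\frac{\varepsilon^{-1/4}}4-3-3\log\frac4\varepsilon\Big)M_1+\frac{c_0M_0}4-O(\varepsilon^{1/4})M\\&\ge1+\frac{c_0M}8.\end{aligned}$$
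This completes the proof. $\square$

Lemmas 6.3 and 6.5 give Proposition 6.2. Together with Proposition 5.1, this proves Theorem 1.2.

## 7 Further study

The coefficient of $\Delta$ in Theorem 1.4 is asymptotically best possible. Let $k$ be even, and split $3k/2$ colors into three equal sets. In the complete $k$-partite graph with parts of size three, give the vertices of each part the three unions of two of these sets as lists. Each part needs two colors, so there is no list coloring.

Fix $m$ and let $k$ be large. Divide the vertices into $O(m^2)$ groups, each consisting of at most $k/m^2$ vertices with a common list. Replace a group of $t$ vertices by a complete $k$-partite graph with that list, having a part of $m$ copies for each of the $t$ vertices and $k-t$ singleton parts. Distribute the edges between groups evenly among the copies of their ends.

In any list coloring, all copies of a vertex receive the same color. Thus the new graph $G$ satisfies $P_l(G,k)=0<P(G,k)$. It has $O(m^2k)$ vertices and maximum degree at most $(1+4/m)k$. This suggests the following problem.

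**Problem 1.** Does $P_l(G,k)=P(G,k)$ hold for every graph $G$ and every $k\ge\Delta(G)+1$?

We have not computed $\eta$ or $k_0$. For every even $k$ there is a $k$-chromatic graph of order $2k+2$ which is not $k$-choosable (see [13]), so $\eta\le1$.

**Problem 2.** Does $P_l(\mathcal H,k)=P(\mathcal H,k)$ hold for every hypergraph with at most $2k+1$ vertices?
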